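\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Closed Maxwell's Equation and Sharp Screening Bounds from Kaluza-Klein Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luan, Ma and Ma found that a five-dimensional perfect fluid enters Maxwell's equation of Kaluza-Klein (KK) theory with a factor $1+p/\mu$, and proposed to detect this factor in the plasma frequency and the Debye length. We eliminate the fluid from that equation. Along a Killing direction parallel or orthogonal to the flow, it takes an exact closed form with no fluid current, for any equation of state and with gravity and the scalar field fully dynamical. It follows that a homogeneous unmagnetized two-component KK plasma has no plasma oscillations at any amplitude. A test charge $e$ in a grounded equilibrium fluid has the effective charge $eN^2/\phi$, where $N$ is the lapse and $\phi$ the KK scalar. A static spherical plasma of any composition contains at most $1+\frac32\ln(R_2/R_1)$ Debye lengths between two radii. If it is charge symmetric, it screens at most as a power of the radius, with the optimal exponent $(\sqrt{10}-1)/2$.
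\end{abstract}

\maketitle

\section{Introduction}

Kaluza and Klein obtained gravitation and electromagnetism in four-dimensional (4D) spacetime from one five-dimensional (5D) metric, electric charge being momentum around the fifth dimension~\cite{Kaluza,Klein}. A 5D dust supplies the usual Maxwell source~\cite{dust}. Luan, Ma and Ma~\cite{LMM} replaced the dust by a perfect fluid and derived the state-relevant equation $\nabla^bF_{ab}=(1+p/\mu)J_a$. They inserted the new factor into the textbook plasma frequency and Debye length, and suggested measuring these. The reduction has since been extended to viscous fluids on tori~\cite{DiDato} and to self-gravitating fluids on group manifolds~\cite{FRS}. In these works the current remains an unknown of the problem, and the scalar field is frozen when plasma physics is extracted. However, the stresses which make a plasma respond to an electric field drive the scalar field at the same order.

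In this paper we keep all the fields and eliminate the fluid instead. This turns the state-relevant equation into a closed one (see section II). Both estimates of Ref.~\cite{LMM} can then be replaced by exact statements. The plasma frequency cancels from the restoring force (see section III). The effective charge is given by an explicit formula, and screening by a spherical plasma obeys sharp bounds which are independent of the equation of state (see section IV).

Several ingredients are known. The symmetry which mixes commuting Killing fields goes back to Geroch and Maison~\cite{Geroch,Maison}, and it is the standard way to charge or magnetize vacuum KK solutions~\cite{GW,DGGH}. A sign-preserving shear variable, analogous to our conserved quantity in section III, occurs in 4D cosmologies with two tilted fluids~\cite{SU}. Our electrostatic equation resembles the equations of rotational frame dragging~\cite{Hartle,Schmid}. That forces weaker than gravity have long Debye lengths has been noted in stellar models~\cite{FU}. To our knowledge the closed equation for a KK plasma, the absence of oscillations and the screening bounds are new.

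\section{Closed Maxwell's equation for a 5D multi-component fluid}

We use the conventions of Ref.~\cite{LMM}. All fields are invariant under $\xi=\partial_y$, the coordinate $y$ has period $L$, and
\begin{equation}
\hat g=g_{\mu\nu}dx^\mu dx^\nu+\phi\,(dy+fA_\mu dx^\mu)^2,\qquad f^2=2k=2\hat k/L .
\end{equation}
The 5D Einstein's equation is
\begin{equation}\label{ein}
\hat R_{ab}-\tfrac12\hat R\hat g_{ab}=\hat k\sum\big(\hat w\hat V_a\hat V_b+\hat p\,\hat g_{ab}\big)+\hat k\,\hat t_{ab},\qquad \hat w=\hat\mu+\hat p .
\end{equation}
The sum runs over any number of separately conserved fluid components, whose label we suppress, and $\hat w>0$ where a component is present. The tensor $\hat t_{ab}$ describes additional matter, such as a test charge. It vanishes unless stated otherwise.

With $Q=\hat V_y$, a component has the 4D pressure $p=L\sqrt\phi\,\hat p$ and enthalpy density $\mu+p=L\sqrt\phi\,\hat w(1+Q^2/\phi)$. The state-relevant equation of Ref.~\cite{LMM} can be written as
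\begin{equation}\label{max}
\nabla_\nu(\phi^{3/2}F^{\mu\nu})=j^\mu,\qquad j^\mu=fL\sqrt\phi\,\sum\hat wQ\hat V^\mu .
\end{equation}
For one component and $\phi=1$ the source is $(1+p/\mu)J^\mu$, where $J^\mu=f\mu Qv^\mu/\sqrt{1+Q^2}$ and $v^\mu$ is the 4-velocity. The conserved current is $j^\mu$, not $J^\mu$~\cite{FRS}. Thus, if $\hat n$ is a conserved particle density, the charge per particle $e=f\hat wQ/\hat n$ is constant along the flow. A measurable effect has to be sought in the response of $j^\mu$ to the field.

To find this response we recall an identity for commuting Killing fields $\partial_I$ with a nondegenerate matrix of inner products $\lambda_{IJ}$. Write $\hat g=\lambda_{IJ}\vartheta^I\vartheta^J+\bar g$, where $\vartheta^I(\partial_J)=\delta^I_J$ and $\bar g$ is the metric of the orbit space, and put $H^I=d\vartheta^I$. The 1-form of $\partial_K$ has the exterior derivative $\mathcal F=d\lambda_{KJ}\wedge\vartheta^J+\lambda_{KJ}H^J$. Like that of any Killing field, it obeys $\hat\nabla_b\mathcal F^{ab}=2\hat R^a{}_b(\partial_K)^b$. We contract with $\vartheta^I_a$ and use
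\[
\vartheta^I_a\mathcal F^{ab}=-\lambda^{IJ}\hat\nabla^b\lambda_{JK},\qquad
\mathcal F^{ab}\hat\nabla_b\vartheta^I_a=-\tfrac12\lambda_{KJ}H^I_{ab}H^{Jab}.
\]
This gives
\begin{equation}\label{master}
\hat\nabla_a\big(\lambda^{IJ}\hat\nabla^a\lambda_{JK}\big)=\tfrac12\lambda_{KJ}H^I_{ab}H^{Jab}-2\hat R^I{}_K ,
\end{equation}
where $\hat R^I{}_K=\hat R^a{}_b\,\vartheta^I_a(\partial_K)^b$.

Now let the solution have one further symmetry $\zeta=\partial_z$, spacelike or timelike, which commutes with $\xi$. Decompose
\[
g=S\,(dz+a)^2+\bar g,\qquad A=A_z(dz+a)+A^\perp ,
\]
so that $H^z=da$ and $H^y=f\,dA^\perp$. We define
\begin{equation}\label{psi}
X=\hat g(\zeta,\zeta)=S+f^2\phi A_z^2,\qquad \Psi=\frac{f\phi A_z}{X},
\end{equation}
where $S$ and $X$ are nonzero. Since $\lambda_{zy}=X\Psi$ and $\det\lambda=\phi S$, we have
\[
\lambda^{zJ}d\lambda_{Jy}=\frac{f\phi}{S}\,dA_z,\qquad \lambda^{yJ}d\lambda_{Jz}=\frac{X^2}{\phi S}\,d\Psi .
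\]
The first combination leads to the $z$ component of Eq.~(\ref{max}). For the second one the source is $\hat R^y{}_z$. The terms proportional to $\hat g_{ab}$ drop out of it, and each fluid contributes $\hat k\hat w\,\vartheta^y(\hat V)\,\hat V_z$. This vanishes if
\begin{equation}\label{cond}
\hat V\cdot\zeta=0\qquad\text{or}\qquad \hat V\parallel\zeta .
\end{equation}
The first alternative is only a condition on the initial data, because $\hat\nabla_a(\hat w\hat V^a\hat V_z)=0$ is a homogeneous transport equation for $\hat V_z$. It covers every plasma which initially has $A_z=0$ and no motion along $\zeta$. The second alternative describes equilibrium. We have obtained our basic result.

\emph{If each component satisfies Eq.~(\ref{cond}), then for arbitrary equations of state and field strengths}
\begin{equation}\label{closed}
\nabla_a\!\left(\frac{X^2}{\sqrt\phi\,S}\nabla^a\Psi\right)
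=\tfrac12\sqrt\phi\,X\,H^y_{ab}\big(H^{z}+\Psi H^{y}\big)^{ab}-2\hat k\sqrt\phi\;\hat t^{\,y}{}_z .
\end{equation}

We call Eq.~(\ref{closed}) the closed Maxwell's equation. It combines Eq.~(\ref{max}) with the scalar equation and the $zz$ Einstein's equation in such a way that no fluid variable is left. The state of the fluid enters only through the geometry. The first term on the right is the mixing of electromagnetic and gravitational waves in an external field~\cite{Gert}. It vanishes when $dA^\perp=0$.

The cancellation is easy to see for weak fields. Take a background with $A=0$, on which $\zeta$ is spacelike, hypersurface orthogonal and orthogonal to the flow. The condition $\hat V_z=0$ gives $\hat V^z=-fA_zQ/S$, and Eq.~(\ref{max}) becomes
\begin{equation}\label{london}
\nabla_a\big(\phi^{3/2}S^{-1}\nabla^aA_z\big)=\phi^{3/2}S^{-1}\omega_p^2A_z,\qquad
\omega_p^2=\frac{2\hat k}{\phi}\sum\hat wQ^2 .
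\end{equation}
For $\phi=1$ this is the usual relativistic plasma frequency, $\omega_p^2=\sum n^2e^2/(\mu+p)$, with $n$ the 4D number density. But the diagonal components of Eq.~(\ref{master}) give
\begin{equation}\label{bg}
\hat\Box\ln(S/\phi)=\omega_p^2 .
\end{equation}
Hence $A_z=S/\phi$ solves Eq.~(\ref{london}), and $\Psi=f\phi A_z/S$ obeys the massless equation $\nabla_a(S\phi^{-1/2}\nabla^a\Psi)=0$. In particular, $S/\phi$ cannot be treated as constant over a plasma period.

\section{Plasma oscillations and magnetic fields in 3+1 form}

Firstly we consider the nonlinear Langmuir problem. Let the plasma be homogeneous, with an electric field and no magnetic field:
\begin{equation}
\hat g=-dt^2+\lambda_{IJ}(t)\,dx^Idx^J,\qquad I\in\{1,2,3,y\}.
\end{equation}
No isotropy is assumed. Each component has a conserved momentum $\pi_I=\sqrt{\det\lambda}\,\hat w\hat V^t\hat V_I$, and the constraint $\hat R^t{}_I=0$ gives $\sum\pi_I=0$. We assume that some component is charged, and that one of the following holds:
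\begin{itemize}
\item[(a)] there are two components, with arbitrary initial data;
\item[(b)] there are any number of components, and all are at rest in 3-space at some instant.
\end{itemize}
In both cases all the $\pi_I$ are multiples of one covector with nonzero $y$ component. In case (a) this follows from the constraint, and in case (b) from $\hat V_I=\lambda_{Iy}\hat V^y$ at that instant. A gauge transformation which shifts $A_i$ by constants turns this covector into $dy$. Then $\hat V_i=0$ for every component at all times.

Define $\Psi^i$ by $\lambda_{ij}\Psi^j=\lambda_{iy}$, which is the vector version of Eq.~(\ref{psi}). Then $\lambda^{yi}=-\lambda^{yy}\Psi^i$ and $\lambda^{yJ}\dot\lambda_{Ji}=\lambda^{yy}\lambda_{ij}\dot\Psi^j$. Since $H^I=0$ and $\hat R^y{}_i=0$, Eq.~(\ref{master}) integrates to
\begin{equation}\label{first}
\sqrt{\det\lambda}\;\lambda^{yy}\lambda_{ij}\dot\Psi^j=C_i=\text{const}.
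\end{equation}
On the other hand $\hat V^i=\lambda^{iy}Q$, so the current and Amp\`ere's law read
\begin{equation}\label{amp}
j^i=-fL\sqrt\phi\,\lambda^{yy}\Big(\sum\hat wQ^2\Big)\Psi^i,\qquad
\frac{d}{dt}\big(\sqrt\gamma\,\phi^{3/2}E^i\big)=-\sqrt\gamma\,j^i .
\end{equation}
Here $\gamma_{ij}$ is the 3-metric and $E^i=F^{ti}$. The sum $\sum\hat wQ^2$ never vanishes, because $\pi_y$ is conserved.

If $C_i\neq0$, the positivity of $\lambda_{ij}$ shows that $C_i\Psi^i$ is strictly increasing. Hence $C_ij^i$ has at most one zero, and by Rolle's theorem $C_iE^i$ has at most two. If $C_i=0$, then $\Psi^i$ is constant. Either it is zero, and then $A_i=0$, or some fixed component of the current never vanishes. We conclude as follows.

\emph{In cases (a) and (b), unless $j^i$ and $E^i$ vanish identically, there is a constant covector $c_i$ such that $c_ij^i$ has at most one zero and $c_iE^i$ at most two zeros during the whole evolution.}

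For a field along a fixed axis this says that the current reverses at most once. There is thus no plasma oscillation at any density, temperature or amplitude. The bound on the current is attained by a plasma released from rest in an electric field.

The proof did not use $\hat V^a\hat V_a=-1$. This matters because a timelike $\hat V^a$ cannot describe electrons, whose charge-to-mass ratio is about $10^{21}f$ (see the review~\cite{OW}). The result holds equally for the spacelike 5-velocities which such a ratio requires.

Secondly we ask what can restore the oscillation. Add a uniform magnetic field $\mathcal B$ along $z$, so that
\[
g=-dt^2+S\,dz^2+b^2(dx_1^2+dx_2^2),\qquad H^y_{ab}H^{yab}=2f^2\mathcal B^2,\qquad H^z=0 .
\]
Add also a potential $\Lambda(\phi)$ for the scalar field. Its stress tensor is $\hat t_{ab}=-\Lambda\hat g_{ab}-\sigma\xi_a\xi_b/\phi$, where $\sigma=2\phi\,d\Lambda/d\phi$ is a tension along the circle. Then $\hat t^{\,y}{}_z=-\sigma X\Psi/\phi$. For $\hat V_z=0$, Eq.~(\ref{closed}) is exactly
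\begin{equation}\label{osc}
\frac1P\frac{d}{dt}\big(P\dot\Psi\big)+\frac SX\big(2k\phi\mathcal B^2+2\hat k\sigma\big)\Psi=0,\qquad P=\frac{b^2X^2}{\sqrt{\phi S}} .
\end{equation}
\emph{The restoring coefficient is supplied entirely by the magnetic field and the tension.} For $\mathcal B=10$~T, the rate $\sqrt{2k}\,\mathcal B$ is about $2\times10^{-9}\,{\rm s}^{-1}$.

With a potential, the right side of Eq.~(\ref{bg}) becomes $\omega_p^2-2\hat k\sigma$. If the potential keeps $S/\phi$ constant, then $2\hat k\sigma=\omega_p^2$ and the frequency in Eq.~(\ref{london}) is recovered. At fixed $n$ and $e$ it decreases as the enthalpy grows, whereas the estimate of Ref.~\cite{LMM} increases with temperature.

Thirdly we consider the penetration of a magnetic field, again with $\hat t_{ab}=0$. Let the 4D metric be static and axisymmetric, with lapse $N$, let $z$ be the azimuth, and take $A=A_zdz$ and $\hat V_z=0$. In ordinary electrodynamics such a plasma expels the field beyond the skin depth $1/\omega_p$. Here Eq.~(\ref{closed}) gives
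\begin{equation}
D_i\big(NX^2\phi^{-1/2}S^{-1}D^i\Psi\big)=0 ,
\end{equation}
where $D_i$ is the derivative of $\gamma_{ij}$. The coefficient is smooth, and positive off the axis. The function $\Psi$ is smooth, and equals $\frac12f\phi\mathcal B$ on the axis.

Suppose that $\Psi\ge\Psi_0$ on the boundary of a bounded region. Multiplying by $\max(\Psi_0-\Psi,0)$ and integrating by parts shows that the gradient of this function vanishes, so that $\Psi\ge\Psi_0$ inside. Therefore \emph{$\phi\mathcal B\ge2\Psi_0/f$ on the axis, however dense the plasma is.} There is no skin depth.

\section{Discussion on screening and the effective charge}

We now turn to electrostatics, with timelike 5-velocities and
\begin{equation}\label{static}
\hat g=-N^2dt^2+\phi\,(dy-f\Phi\,dt)^2+\gamma_{ij}dx^idx^j,\qquad u\equiv N^2/\phi .
\end{equation}
Whenever we refer to infinity, the matter has compact support and space is an asymptotically flat $\mathbb R^3$. The functions $N-1$, $\phi-1$ and $\Phi$ then fall off as $1/r$, and their gradients as $1/r^2$.

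An equilibrium component flows along a Killing field $K=\partial_t+\chi\partial_y$, where the constant $\chi$ plays the role of the chemical potential for charge~\cite{DiDato}. We insert a charge $e$ while keeping the chemical potentials and temperatures fixed, as in the Debye-H\"uckel theory. The effective charge $e_{\rm eff}$ is the resulting electric flux at infinity.

Consider first a fluid of any shape whose components flow together and which is grounded, $\chi=0$. Eq.~(\ref{closed}) applies with $\zeta=\partial_t$ and gives
\[
D_i\Big(\frac{X^2}{N\sqrt\phi}D^i\Psi\Big)=2\hat kN\sqrt\phi\;\hat t^{\,y}{}_t .
\]
At infinity $\Psi\simeq f\Phi$. Integration over space yields the nonlinear formula
\begin{equation}\label{total}
e_{\rm eff}=-fL\int N\sqrt\phi\;\hat t^{\,y}{}_t\,dV ,
\end{equation}
to which the fluid makes no explicit contribution. The inserted matter has the charge density $\varrho=fLN\sqrt\phi\,\hat t^{\,t}{}_y$. In the test limit $-\hat t^{\,y}{}_t=u\,\hat t^{\,t}{}_y$, by the symmetry of $\hat t_{ab}$. Hence \emph{a point test charge in a grounded fluid has}
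\begin{equation}\label{eff}
e_{\rm eff}=e\,N^2/\phi ,
\end{equation}
\emph{where the background is evaluated at the position of the charge.}

This factor is controlled by the equation of state. On the background, Eq.~(\ref{master}) gives
\[
\hat\Box\ln u=2\hat k(\hat\mu+\hat p),\qquad \hat\Box\ln N=\tfrac23\hat k(\hat\mu+2\hat p),
\]
with the total density and pressure. The ratio of the two sources is $\nu(p/\mu)$, where $\nu(x)=3(1+x)/(1+2x)$ is decreasing. Suppose that $0\le x_1\le p/\mu\le x_2$. Then $\ln u-\nu(x_1)\ln N$ is superharmonic for $\hat\Box$, $\ln u-\nu(x_2)\ln N$ is subharmonic, and both vanish at infinity. The maximum principle gives
\begin{equation}\label{state}
N^{\nu(x_1)}\le e_{\rm eff}/e\le N^{\nu(x_2)}\le1 .
\end{equation}

As an example, take an ideal Fermi gas. It has four spatial directions, so $0\le p/\mu<1/4$, and
\[
N^3\le e_{\rm eff}/e\le N^{5/2}.
\]
For a fully degenerate gas the Fermi energy, including the rest mass $\hat m$, obeys $N\mathcal E_F=N_*\hat m$, where $N_*$ is the lapse at the surface. Both bounds therefore fall as the gas becomes denser. The effective charge does depend on the state, but it is smaller than $e$, and it differs from $e$ only to the order of the gravitational redshift.

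We next allow the components to stream through each other along the circle, as the electrons and ions of Ref.~\cite{LMM} do. Their rapidities $\beta$ obey $\tanh\beta=(\chi-f\Phi)/\sqrt u$, and $|K|=N/\cosh\beta$. Each component is barotropic, with sound speed $c$, and we assume $0\le\hat p\le\hat\mu$ and $0<c\le1$. With $h=\int d\hat p/\hat w$, Euler's equation and the definition of $c$ give
\begin{equation}\label{euler}
h+\ln|K|=\text{const},\qquad d\hat w/dh=(1+c^{-2})\hat w .
\end{equation}
We take $\hat w$ to be a $C^1$ function of $h$, equal to zero in vacuum. This includes the degenerate 5D Fermi gas.

Call the plasma charge symmetric if the background is invariant under $y\to-y$, so that $\Phi=0$ and the charged components come in mirror pairs. A test charge is odd under this reflection, so it leaves $N$, $\phi$ and $\gamma_{ij}$ unperturbed at first order. The fluid has the charge density $fL\phi\sum\hat w\sinh\beta\cosh\beta$, and
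\[
\delta\beta=-f\Phi\cosh^2\!\beta/\sqrt u,\qquad \delta h=\tanh\beta\,\delta\beta .
\]
Gauss's law becomes
\[
-D_i\Big(\frac{\phi^{3/2}}ND^i\Phi\Big)+2\hat k\frac{\phi^{3/2}}N\sum\hat w\cosh^2\!\beta\,\big[\cosh2\beta+(1+c^{-2})\sinh^2\!\beta\big]\Phi=\varrho .
\]
By Eq.~(\ref{master}), the background satisfies
\[
D_i\Big(\frac{\phi^{3/2}}ND^iu\Big)=2\hat k\frac{\phi^{3/2}}N\,u\sum\hat w\cosh2\beta .
\]
Substituting $\Phi=u\varphi$ we obtain
\begin{equation}\label{debye}
-D_i(\varepsilon D^i\varphi)+\varepsilon\kappa_0^2\varphi=u\varrho,\qquad \varepsilon=N^3/\sqrt\phi ,
\end{equation}
where, for any common rapidity $\psi$, we define
\begin{equation}\label{kappa}
\kappa_\psi^2=\frac{\hat k}2\sum\hat w\,(C-1)\big[3C+1+(C+1)c^{-2}\big],\qquad C=\cosh2(\beta-\psi).
\end{equation}
Let $\varphi_0$ be the regular solution of Eq.~(\ref{debye}) with $\varrho=0$ which tends to 1 at infinity. Green's identity gives
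\begin{equation}\label{green}
e_{\rm eff}=e\,u\,\varphi_0 .
\end{equation}

For a plasma of arbitrary composition we define the local Debye length by
\begin{equation}
\lambda_D^{-2}=\min_\psi\kappa_\psi^2 .
\end{equation}
It depends only on the relative rapidities. Since $\kappa_\psi^2$ is convex in $\psi$, it equals $\kappa_0^2$ in the charge symmetric case. For two slow isothermal species of charges $\pm e$ and equal density, with $\phi=1$, it reduces to
\[
\lambda_D^{-2}=\frac{ne^2}{k_BT}\,\frac{(m_1+m_2)^2}{m_1^2+m_2^2},
\]
which is the usual electron value when $m_1\ll m_2$. One might therefore expect exponential screening. We now show that the remaining field equations prevent it.

Let the solution (\ref{static}) be spherically symmetric, with fluid present at a regular centre and $\hat t_{ab}=0$. The composition and the potential $\Phi$ are arbitrary for the moment. Put
\[
\tau=N^2\phi=e^Y,\qquad \tau\gamma_{ij}dx^idx^j=d\ell^2+R^2d\Omega^2,\qquad \Theta=2R'/R ,
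\]
where a prime denotes $d/d\ell$. Thus $R$ is $N\sqrt\phi$ times the areal radius, and $dl=d\ell/\sqrt\tau$ is proper length.

Let $\lambda$ be the $(t,y)$ block of $\hat g$ and $\mathcal P=\lambda^{-1}\lambda'$. Choose future null vectors $n_\pm$ in this plane with $n_+\cdot n_-=-2$, and transport them by $n_\pm'=-\frac12\mathcal Pn_\pm$, which preserves inner products. Since $\mathcal P$ is self-adjoint with trace $Y'$, we may write
\[
\mathcal Pn_\pm=\tfrac12(Y'n_\pm+\Gamma_\mp n_\mp),\qquad \hat V=\tfrac12(e^\beta n_++e^{-\beta}n_-).
\]
Measuring rapidities in this frame only shifts all of them by a common amount. The frame components of $\mathcal P'$ are the derivatives of those of $\mathcal P$, because $\mathcal P$ commutes with the generator of the transport. So Eq.~(\ref{master}) reads
\begin{equation}\label{rad}
(R^2\Gamma_\pm)'=\frac{2\hat kR^2}{\tau}\sum\hat we^{\pm2\beta},\qquad
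(R^2Y')'=\frac{2\hat kR^2}{3\tau}\sum(\hat\mu+5\hat p).
\end{equation}
Hence $\Gamma_\pm>0$ away from the centre, and we can set $\Gamma_\pm=\Gamma e^{\pm2\psi}$. With $C$ as in Eq.~(\ref{kappa}),
\begin{equation}\label{gam}
\Gamma'+\Theta\Gamma=s\equiv\frac{2\hat k}\tau\sum\hat wC,\qquad
\Gamma\psi'=\frac{\hat k}\tau\sum\hat w\sinh2(\beta-\psi).
\end{equation}
Comparing the sources, and using $0\le\hat p\le\hat\mu$, we find $0\le Y'\le\Gamma$.

The vector $K=|K|\hat V$ has constant coordinate components. Expressing $K'=0$ in the frame and using Eq.~(\ref{euler}) gives
\begin{equation}\label{hb}
h'=-\tfrac14(Y'+\Gamma C),\qquad \beta'=-\tfrac14\Gamma\sinh2(\beta-\psi).
\end{equation}
Differentiating $s$, we get
\[
-s'=Y's+4\Gamma\psi'^2+\frac{\hat k}{2\tau}\sum\hat w\big[(1+c^{-2})C(Y'+\Gamma C)+2\Gamma(C^2-1)\big].
\]
We drop the nonnegative terms containing $Y'$ and $\psi'^2$, and use the identity
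\[
(1+c^{-2})C^2+2(C^2-1)=(C-1)\big[3C+1+(C+1)c^{-2}\big]+2C+(c^{-2}-1).
\]
As $c\le1$, the result is
\begin{equation}\label{key}
-s'\ge\Gamma\big(\kappa_\psi^2/\tau+s/2\big).
\end{equation}
So a short Debye length forces the density to fall steeply.

It remains to control the geometry. The spatial Ricci components are
\[
\hat R_{ij}=R_{ij}(\gamma)-\tfrac12D_iD_jY-\tfrac14{\rm tr}\big(\lambda^{-1}\partial_i\lambda\,\lambda^{-1}\partial_j\lambda\big).
\]
By Eqs.~(\ref{ein}) and (\ref{rad}), the rescaled metric $\tau\gamma_{ij}$ then has the Ricci tensor $\Xi\,\partial_i\ell\,\partial_j\ell-2\Pi\,\tau\gamma_{ij}$, where
\[
\Xi=\tfrac18(\Gamma^2+3Y'^2),\qquad \Pi=\hat k\tau^{-1}\sum\hat p .
\]
The radial components of its Ricci and Einstein tensors give
\begin{equation}\label{theta}
\Theta'=-\tfrac12\Theta^2-\Xi+2\Pi,\qquad \tfrac12\Theta^2=2R^{-2}+\Xi+2\Pi .
\end{equation}
The second equation shows that $\Theta$ stays positive and that $\Xi\le\Theta^2/2$. Also $\Xi\le\Gamma^2/2$, since $0\le Y'\le\Gamma$. Hence $\Xi\le\Theta\Gamma/2$, and
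\begin{equation}\label{ray}
-2\Theta'\le\Theta(\Theta+\Gamma).
\end{equation}

Now introduce
\[
M=\frac{2s}{\Gamma\Theta}\ge0,\qquad \mathcal K=\frac{2\kappa_\psi}{\Theta\sqrt\tau}.
\]
The first is a relativistic version of a classical homology variable of stellar structure~\cite{Chandra}, and tends to 3 at the centre. The second satisfies $\mathcal K\,d\ln R=\kappa_\psi\,dl$. From Eqs.~(\ref{gam}), (\ref{key}) and (\ref{ray}),
\begin{align}
\frac{dM}{d\ln R}&=\frac{4s'}{\Gamma\Theta^2}-M(M-2)-\frac{2M\Theta'}{\Theta^2}\nonumber\\
&\le-\mathcal K^2-\frac{M\Gamma}\Theta-M(M-2)+M\Big(1+\frac\Gamma\Theta\Big)=M(3-M)-\mathcal K^2 .\label{M}
\end{align}
It follows that $M\le3$ everywhere. Moreover, the right side is at most $\frac94-\mathcal K^2\le\frac92-3\mathcal K$. Integrating, and using $\lambda_D^{-1}\le\kappa_\psi$, we obtain the following bound.

\emph{For every such spherical plasma, whatever its composition, electric field and equations of state,}
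\begin{equation}\label{count}
\int_{R_1}^{R_2}\frac{dl}{\lambda_D}\le1+\frac32\ln\frac{R_2}{R_1}.
\end{equation}

Only the region $R\le R_2$ was used, so the bound also holds inside a spherical vessel.

For a charge symmetric plasma we can bound the effective charge itself. In the static frame $\psi=0$ and $\Gamma=(\ln u)'$, and Eq.~(\ref{debye}) gives
\[
\varphi_0''+(\Theta+\Gamma)\varphi_0'=\kappa_0^2\varphi_0/\tau .
\]
So $\varphi_0$ is positive and nondecreasing, and hence at most 1. The slope $Z=d\ln\varphi_0/d\ln R$ is nonnegative and vanishes at the centre. By Eq.~(\ref{ray}),
\begin{equation}\label{Z}
\frac{dZ}{d\ln R}=\mathcal K^2-Z^2-2Z\Big(1+\frac\Gamma\Theta\Big)-\frac{2Z\Theta'}{\Theta^2}\le\mathcal K^2-Z(1+Z).
\end{equation}
In the sum $\Sigma=M+Z$ the Debye term cancels:
\begin{equation}\label{sum}
\frac{d\Sigma}{d\ln R}\le M(3-M)-Z(1+Z)=\tfrac12\big[5-(\Sigma-1)^2-(M-Z-2)^2\big].
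\end{equation}
Since $\Sigma=3$ at the centre, $\Sigma\le1+\sqrt5$ everywhere.

Let $\alpha=(\sqrt{10}-1)/2$ be the positive root of $\alpha(1+\alpha)=9/4$. Eq.~(\ref{sum}) also gives
\[
\frac{d\Sigma}{d\ln R}\le\tfrac94-Z(1+Z)\le-\sqrt{10}\,(Z-\alpha).
\]
We integrate from $R$ to the surface $R_*$, where $M=0$ and $Z=Z_*$:
\[
\ln\frac{\varphi_0(R_*)}{\varphi_0(R)}\le\alpha\ln\frac{R_*}R+\frac{1+\sqrt5-Z_*}{\sqrt{10}} .
\]
Outside the plasma $\mathcal K=0$, and Eq.~(\ref{Z}) gives $Z\le-d\ln(1+Z)/d\ln R$. Thus $-\ln\varphi_0(R_*)\le\ln(1+Z_*)$. The sum of the two constant terms is largest at $1+Z_*=\sqrt{10}$, where it equals
\[
\frac{2+\sqrt5}{\sqrt{10}}+\tfrac12\ln10-1<1.5<\ln5 .
\]
Together with Eq.~(\ref{green}) this proves our last result.

\emph{A test charge at radius $R$ inside a charge symmetric spherical plasma satisfies}
\begin{equation}\label{power}
\frac15\,\frac{N^2}\phi\Big(\frac R{R_*}\Big)^{\alpha}\le\frac{e_{\rm eff}}e\le\frac{N^2}\phi,\qquad \alpha=\frac{\sqrt{10}-1}2\approx1.08 .
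\end{equation}

In an ordinary plasma ball the same ratio decays exponentially with depth, on the scale $\lambda_D$.

Neither the exponent $\alpha$ nor the coefficient $3/2$ in Eq.~(\ref{count}) can be lowered, even at the cost of changing the constants $1/5$ and $1$. To see this, take a smooth nonincreasing profile $\rho(r)$ which is constant near $r=0$, equals $r^{-3/2}$ on $[1,r_1]$, and vanishes for $r\ge2r_1$. Keep its part on $[0,1]$ independent of $r_1$. Let $v$ be the regular radial solution of the flat equation $\Delta v=\rho$ with $v(0)=0$. Define a smooth nondecreasing function by $\mathcal N(-v(r))=\rho(r)$, extended as a constant to positive arguments. Consider one mirror pair with
\[
\hat w(h)=\frac{\epsilon\,e^{2h}\,\mathcal N(h/\epsilon)}{\hat k\,(C_0^2+1/3)},\qquad \hat p=\int_{-\infty}^h\hat w\,dh ,
\]
and with central values $h=0$, $N=\phi=1$ and $\cosh2\beta=C_0$. Since $d\hat w/dh\ge2\hat w$, we have $c\le1$ and $\hat p\le\hat\mu$.

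In the variables $\Gamma/\epsilon$, $Y/\epsilon$ and $h/\epsilon$, Eqs.~(\ref{rad}), (\ref{hb}) and (\ref{theta}) have a regular limit as $\epsilon\to0$. Written as integral equations from the centre, they have solutions which depend continuously on $\epsilon$ on bounded intervals. In the limit, space is flat, $R=r$, the rapidities are constant, and $\Delta(-h/\epsilon)=\mathcal N(h/\epsilon)$. Hence $h/\epsilon\to-v$, and the fluid ends at a finite radius. In the vacuum outside, $R^2\Gamma$ and $R^2Y'$ are constant and $R'^2=1+O(R^{-2})$. The solution is therefore asymptotically flat after constant rescalings of $t$ and $y$, which do not affect the ratios considered. On $[1,r_1]$, Eq.~(\ref{kappa}) gives
\[
\kappa_0^2\to-q\,\frac{d\rho/dr}{dv/dr}=\frac{9q}{4r^2}\big[1+O(r^{-3/2})\big],\qquad q=\frac{C_0^2-1}{C_0^2+1/3}.
\]
In this limit Eq.~(\ref{Z}) is an equality, so for large $r$ the slope $Z$ approaches the positive root $\alpha_q$ of $\alpha_q(1+\alpha_q)=9q/4$. As $r_1\to\infty$ we obtain
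\[
\ln\varphi_0(1)\le-(\alpha_q+o(1))\ln r_1,\qquad \int_1^{r_1}\kappa_0\,dr=\big(\tfrac32\sqrt q+o(1)\big)\ln r_1 .
\]
Finally $q\to1$ as $C_0\to\infty$, which proves both claims.

In summary, the fluid can be eliminated from the state-relevant Maxwell's equation along a Killing direction parallel or orthogonal to the flow, which gives Eq.~(\ref{closed}). The plasma frequency then drops out of the restoring force and of the penetration of a magnetic field. The state dependence which survives for a fluid flowing as a whole is the factor $N^2/\phi$, bounded by Eq.~(\ref{state}). Counter-streaming spherical plasmas obey the sharp bounds (\ref{count}) and (\ref{power}). For a plasma without charge symmetry we have bounded the number of Debye lengths, but have not computed the response to a test charge, which mixes with gravity. Within the cylinder condition and the perfect fluid description, the observed existence of plasma oscillations already requires something beyond Eq.~(\ref{ein}) with $\hat t_{ab}=0$, such as a tension which holds the fifth dimension fixed.

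\end{document}
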